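# A short proof that once-spotted disk and sphere graphs contain quasi-flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamenstädt proved that the disk graph of a handlebody of genus $g\ge2$ with one spot contains quasi-isometrically embedded planes, and that the same holds for the sphere graph of its double when $g$ is even. We give one elementary proof for both graphs and all $g\ge 2$, with explicit constants independent of $g$. It uses normal arcs in a triangulated surface, hyperbolic geodesics, and slopes on a torus.

## 1. Introduction

Let $H$ be a handlebody of genus $g\ge2$ with a marked point $p\in\partial H$, the *spot*. Let $M=\#_g\,S^1\times S^2$ be its double. A properly embedded disk in $H\setminus\{p\}$ is *essential* if its boundary does not bound a disk in $\partial H$, with or without the spot. An embedded sphere in $M\setminus\{p\}$ is *essential* if it does not bound a ball in $M$, with or without the spot.

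The vertices of the *disk graph* $\mathcal D$ are the essential disks, and those of the *sphere graph* $\mathcal S$ are the essential spheres, up to isotopy avoiding $p$. In both graphs, two vertices are joined by an edge of length one if they have disjoint representatives.

**Theorem 1.** *For every $g\ge2$ there are essential disks $D_{k,l}$, $(k,l)\in\mathbb Z^2$, with doubles $S_{k,l}$, such that*
$$
\max\Big\{\frac{|k-k'|}{4},\,|l-l'|\Big\}\le d_{\mathcal S}(S_{k,l},S_{k',l'})=d_{\mathcal D}(D_{k,l},D_{k',l'})\le |k-k'|+2|l-l'|.
$$
*In particular, $\mathcal D$ and $\mathcal S$ contain quasi-isometrically embedded copies of $\mathbb R^2$ and are not hyperbolic.*

### Previous results

Hamenstädt [H21, Theorems 2 and 3] found such planes in $\mathcal D$ for all $g\geq 2$, and in $\mathcal S$ for even $g$. For disks in odd genus, her proof uses the hyperbolicity of the unspotted disk graph and its distance formula [MS, H16]. For spheres, it adapts the minimal position theory of Hamenstädt and Hensel [HH]. She left the case of spheres in odd genus open, because the retraction of [HH] was not available for non-orientable surfaces.

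Bestvina, Bridson and Wade [BBW] found undistorted $\mathbb Z^2$-orbits in the free factor graph for $\mathrm{Aut}(F_g)$, for all $g\ge2$. Their $\mathbb Z^2$ also acts on $\mathcal D$ and $\mathcal S$, which have equivariant Lipschitz maps to that graph. This gives a second proof, which also covers spheres in odd genus. It relies on Whitehead's lemma, stable train tracks for pseudo-Anosov maps, and the Bestvina–Feighn theorem that the free factor graph for $\mathrm{Out}(F_g)$ is hyperbolic with fully irreducible elements acting loxodromically [BF]. Handel and Mosher [HM] also explain how to assemble quasi-flats in the pointed free splitting complex.

### What is new

The contribution is the proof, which uses none of the results above. It needs no hyperbolicity theorem, distance formula, train track or pseudo-Anosov map. There are two steps.

1. The arc graph of a surface with a marked boundary point is a 1-Lipschitz retract of both $\mathcal D$ and $\mathcal S$ (Proposition 2). The surface need not be orientable, so this supplies the spotted retraction missing from [H21]. The key observation is that, for a triangulation whose only vertex is the spot, every sphere has canonical normal coordinates.
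2. For a suitable surface, this arc graph contains an explicit plane, whose coordinates are a slope and a twist (Proposition 3).

Several ideas are borrowed. The shape of the plane, a line of arcs times a boundary twist, is Hamenstädt's. Intersecting spheres with a surface that carries a fixed arc system comes from [HH]. Pulling spheres back by singular maps is the approach of Bowditch and Iezzi [BI], and our pullback is a pattern in the sense of Dunwoody [Du]. The two coordinates are elementary versions of subsurface projections [MM] to disjoint "holes" [MS].

### Background

Arcs in surfaces are properly embedded. An arc is *essential* if it does not cut off a disk. Besides general position and covering spaces, we use the following classical facts, valid with or without orientability. See [Ep] for (A). Fact (B) follows by doubling from the corresponding facts on closed geodesics; compare [FM, Chapter 1].

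**(A)** A null-homotopic embedded circle in a surface bounds a disk. An essential arc is not homotopic, relative to its endpoints, into the boundary.

**(B)** In a compact hyperbolic surface with geodesic boundary, every essential arc $\alpha$ is isotopic, with endpoints sliding freely, to a unique *orthogeodesic* $\alpha^*$, that is, a geodesic arc perpendicular to the boundary at both ends. If $\alpha$ and $\beta$ are disjoint, then $\alpha^*$ and $\beta^*$ are disjoint or equal. Every properly embedded geodesic arc is essential.

Maps between graphs are defined on vertices, so Lipschitz bounds need only be checked on adjacent vertices.

## 2. The arc graph is a retract

Let $F$ be a compact connected surface with one boundary circle $C$ and $\chi(F)=1-g$, and let $p\in C$. The interval bundle over $F$ with orientable total space is a ball with $g$ one-handles. We may therefore take it to be $H$, with $F$ as the middle section and $p$ as the spot. The inclusions $F\subset H\subset M$ induce isomorphisms on $\pi_1$.

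Let $\mathcal A=\mathcal A(F,p)$ be the graph whose vertices are the essential arcs of $F$ missing $p$, up to isotopy avoiding $p$. Edges are again given by disjointness. For such an arc $\alpha$, let $D_\alpha\subset H$ be the union of the fibres over $\alpha$, and let $S_\alpha\subset M$ be its double. Then $S_\alpha\cap F=\alpha$.

An arc in $F$, a disk in $H$, or a sphere in $M$ is inessential exactly when it separates and one side is simply connected. When we pass from $\alpha$ to $D_\alpha$, or from any disk to its double, the complementary pieces correspond bijectively, and each old piece is a retract of the new one. So both operations preserve essentiality. They also preserve isotopy and disjointness, and hence give 1-Lipschitz maps
$$\mathcal A\longrightarrow\mathcal D\longrightarrow\mathcal S .$$

**Proposition 2.** *There is a 1-Lipschitz map $r:\mathcal S\to\mathcal A$ with $r(S_\alpha)=\alpha$ for all $\alpha$. Consequently,*
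$$d_{\mathcal A}(\alpha,\beta)=d_{\mathcal D}(D_\alpha,D_\beta)=d_{\mathcal S}(S_\alpha,S_\beta).$$

*Proof.* Triangulate $F$ with $p$ as the only vertex: cut $F$ along $g$ loops at $p$ into a $(2g+1)$-gon, and add diagonals. A system of disjoint arcs and circles missing $p$ is *normal* if it is transverse to the edges and meets each triangle in arcs joining different sides.

A normal system is determined, up to isotopy avoiding $p$, by its number of points on each edge. Indeed, if the sides of a triangle carry $a,b,c$ points, then exactly $(a+b-c)/2$ arcs cut off the corner between the first two sides, and likewise for the other corners.

*Step 1: taut maps.* Let $Y$ be a finite union of disjoint spheres in $M\setminus\{p\}$. Each lift of one of these spheres separates the universal cover $\widetilde M$, so the graph dual to the lifted spheres is a tree. Call a map $f:(F,p)\to(M,p)$ *taut for $Y$* if:

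- $f$ is homotopic to the inclusion relative to $p$;
- $f$ and its restrictions to the edges are transverse to $Y$;
- for each edge $e$, a lift of the path $f|_e$ meets each lifted sphere at most once.

Taut maps exist. For each edge $e$, join the endpoints of a lift of $e$ by a path that follows the geodesic in the dual tree. Since $\widetilde M$ is simply connected, the projection of this path is homotopic to $e$ relative to $p$. Extend these homotopies over $F$, and put the resulting map in general position on the triangles.

*Step 2: a sphere determines a normal system.* Let $S$ be an essential sphere, and let $f$ be taut for $S$. Lift the restriction of $f$ to a triangle. An arc of $f^{-1}(S)$ in this triangle maps into a single lift of $S$, so by tautness its ends lie on different sides. Thus, after discarding circles in the interiors of triangles, $f^{-1}(S)$ is a normal system $N(S)$.

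By tautness again, the number of points of $N(S)$ on an edge $e$ is the number of lifts of $S$ that separate the two endpoints of a lift of $e$. This number does not depend on $f$. Since both endpoints are lifts of $p$, it is also unchanged by isotopies of $S$ avoiding $p$. So, up to isotopy avoiding $p$, the system $N(S)$ depends only on the vertex $S$ of $\mathcal S$.

*Step 3: $N(S)$ contains an essential arc.* Each circle of $f^{-1}(S)$ maps into the simply connected space $S$, and $f$ is injective on $\pi_1$. By (A), each such circle bounds a disk in $F$.

Suppose that every arc of $f^{-1}(S)$ also cuts off a disk. Any two of all these disks are nested or disjoint, since otherwise they would cover $F$ and $F$ would be simply connected. Removing the outermost disks leaves a component of $F\setminus f^{-1}(S)$ whose fundamental group surjects onto $\pi_1F$. Hence the fundamental group of some component of $M\setminus S$ surjects onto $\pi_1M$.

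If $S$ separates, this contradicts van Kampen's theorem, because neither side is simply connected. If $S$ does not separate, it contradicts the existence of a loop crossing $S$ exactly once.

We can therefore define $r(S)$ by choosing an essential arc of $N(S)$.

*Step 4: $r$ is 1-Lipschitz.* Let $S$ and $S'$ be disjoint. A map $f$ that is taut for $S\cup S'$ is taut for each of them. The sets $f^{-1}(S)$ and $f^{-1}(S')$ are disjoint, and by Step 2 they contain representatives of $r(S)$ and $r(S')$.

*Step 5: $r(S_\alpha)=\alpha$.* Isotope $\alpha$, avoiding $p$, to meet the edges minimally. Then $\alpha$ is normal. The graph dual to the lifted triangulation of $\widetilde F\subset\widetilde M$ is a tree, because each interior edge has both ends on $\partial\widetilde F$ and so separates. A lift of $\alpha$ follows this tree without backtracking, and therefore meets each lifted edge at most once.

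Each lift of $S_\alpha$ meets $\widetilde F$ in exactly one lift of $\alpha$. So the inclusion $F\subset M$ is itself taut for $S_\alpha$, and $N(S_\alpha)=\alpha$.

The composition of the 1-Lipschitz maps $\mathcal A\to\mathcal D\to\mathcal S\to\mathcal A$ is thus the identity, which gives the equality of distances. ∎

## 3. A plane in the arc graph

**Proposition 3.** *For every $g\ge2$ one can choose $(F,p)$ as above and vertices $\alpha_{k,l}$ of $\mathcal A(F,p)$ such that*
$$
\max\Big\{\frac{|k-k'|}{4},\,|l-l'|\Big\}\le d_{\mathcal A}(\alpha_{k,l},\alpha_{k',l'})\le |k-k'|+2|l-l'|.
$$

The first coordinate comes from the familiar Fibonacci line in the Farey graph. We prove what we need directly.

**Lemma 4.** *Let $\Sigma$ be a one-holed torus or a four-holed sphere, and let $C$ be a boundary circle. There is a real function $h$ on the essential arcs of $\Sigma$ with at least one end on $C$, invariant under isotopies with sliding endpoints, such that:*

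1. *$|h(\gamma)-h(\delta)|\le4$ whenever $\gamma$ and $\delta$ are disjoint;*
2. *there are essential arcs $\gamma_k$, $k\in\mathbb Z$, with both ends on $C$, such that $h(\gamma_k)=k$ and $\gamma_k,\gamma_{k+1}$ can be made disjoint.*

*Proof.* Let $T=\mathbb R^2/\mathbb Z^2$. View the one-holed torus as $T$ minus a small disk about $0$. View the four-holed sphere as $T/\pm1$ minus small disks about the four branch points. In both cases let $C$ surround $0$.

*Slopes.* Let $\gamma$ be a non-separating arc with an end on $C$. Extend it radially to the centres of the removed disks, and take its preimage in $T$. The result is a non-separating simple closed curve. (In the branched case, its complement is the double cover of a disk branched at two points.) Its homology class $u(\gamma)\in\mathbb Z^2\setminus\{0\}$, defined up to sign, is the *slope* of $\gamma$.

Separating essential arcs occur only in the four-holed sphere. Such an arc $\gamma$, with ends on $C$, cuts off an annulus containing one other boundary circle. This annulus contains an arc $\gamma'$ from $C$ to that circle, unique up to isotopy. We call $\gamma$ the *lasso* around $\gamma'$, and put $u(\gamma)=u(\gamma')$.

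Disjoint arcs satisfy
$$|\det(u(\gamma),u(\delta))|\le2. \tag{1}$$
Indeed, if both are non-separating, their curves in $T$ can meet only above the centres of the removed disks, and each curve contains at most two such points. If $\gamma$ is a lasso and $\delta$ lies in its annulus, then $\delta$ is isotopic to $\gamma$ or $\gamma'$, and the slopes agree. If $\delta$ lies outside the annulus, we may replace $\gamma$ by $\gamma'$. Treating $\delta$ in the same way reduces (1) to the non-separating case.

*The function.* Let $\varphi=(1+\sqrt5)/2$. Identify $(m,n)\in\mathbb Z^2$ with $m+n\varphi\in\mathbb Z[\varphi]$, and write $\bar u$ for the Galois conjugate of $u$. Put
$$h(\gamma)=\frac{\log|u/\bar u|}{2\log\varphi},\qquad u=u(\gamma).$$
Let $u,v$ be the slopes of disjoint arcs $\gamma,\delta$, and set $x=|u\bar v|$ and $y=|\bar uv|$. Since $u\bar u$ and $v\bar v$ are non-zero integers, $xy\ge1$. By (1),
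$$|x-y|\le|u\bar v-\bar uv|=\sqrt5\,|\det(u,v)|\le2\sqrt5 .$$
Therefore
$$\frac xy+\frac yx=2+\frac{(x-y)^2}{xy}\le22<\varphi^8.$$
Hence $|h(\gamma)-h(\delta)|=|\log(x/y)|/(2\log\varphi)\le4$.

*The arcs.* Since $\varphi$ is a unit, $\varphi^k$ and $\varphi^{k+1}$ form a basis of $\mathbb Z[\varphi]=\mathbb Z^2$. The straight closed curves through $0\in T$ in these two classes are thus simple and meet only at $0$. They give disjoint non-separating arcs of $\Sigma$ with slopes $\varphi^k$ and $\varphi^{k+1}$.

In the one-holed torus, let $\gamma_k$ be the arc of slope $\varphi^k$. In the four-holed sphere, let $\gamma_k$ be the lasso around it. Here consecutive arcs run from $C$ to different boundary circles, so their lassos can be made disjoint. In both cases $h(\gamma_k)=k$, because $|\bar\varphi|=1/\varphi$. ∎

*Proof of Proposition 3.*

*The surface.* If $g=2$, let $F=\Sigma$ be a hyperbolic one-holed torus with geodesic boundary $C$.

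If $g\ge3$, take a hyperbolic surface $P$ of genus zero with geodesic boundary circles $C,C_1,\dots,C_g$. Form $F$ by identifying antipodal points on each $C_i$. Then $F$ is hyperbolic, $\partial F=C$, and $\chi(F)=1-g$. For $g=3$ let $\Sigma=P$. For $g\ge4$ let $\Sigma\subset P$ be the four-holed sphere bounded by $C,C_1,C_2$ and a simple closed geodesic enclosing $C_3,\dots,C_g$.

In every case, $\Sigma$ is the piece containing $C$ when $F$ is cut along a possibly empty family of disjoint simple closed geodesics. There are only countably many orthogeodesics in $F$, so we can choose $p\in C$ lying on none of them. Identify $C$ with $\mathbb R/\mathbb Z$ so that $p=0$.

*The plane and the upper bound.* Let $\alpha_k$ be the orthogeodesic of $\Sigma$ isotopic to the arc $\gamma_k$ of Lemma 4. It has both ends on $C$, so it is also an orthogeodesic of $F$ and defines a vertex of $\mathcal A$. By (B), $d_{\mathcal A}(\alpha_k,\alpha_{k+1})\le1$.

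Take an isotopy of $F$, starting at the identity and supported in a collar of $C$, that rotates $C$ once in the negative direction. It ends at a Dehn twist $\tau$, which fixes $p$ and acts on $\mathcal A$ as an isometry. Put
$$\alpha_{k,l}=\tau^l\alpha_k .$$

During this isotopy, an arc $\alpha$ can change its class in $\mathcal A$ only at the two moments when an endpoint crosses $p$. The classes just before and just after such a moment have disjoint representatives, namely the two sides of a thin strip around the arc through $p$. Hence $d_{\mathcal A}(\alpha,\tau\alpha)\le2$, and the upper bound follows.

For the lower bound we define two functions on oriented arcs. All the estimates hold for either orientation, so we may orient each vertex of $\mathcal A$ arbitrarily.

*The slope coordinate.* Let $\alpha^\circ$ be the initial segment of the orthogeodesic $\alpha^*$, up to its first return to $\partial\Sigma$. It is a geodesic arc in $\Sigma$ starting on $C$, so it is essential. Put $s(\alpha)=h(\alpha^\circ)$.

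If $\alpha$ and $\beta$ are disjoint, then by (B) the arcs $\alpha^\circ$ and $\beta^\circ$ are disjoint or equal in $\Sigma$. So $s$ is 4-Lipschitz by Lemma 4. Since $(\alpha_{k,l})^*=\alpha_k$, we have $s(\alpha_{k,l})=k$. Thus
$$|k-k'|\le4\,d_{\mathcal A}(\alpha_{k,l},\alpha_{k',l'}).$$

*The twist coordinate.* Fix a boundary line $L=\mathbb R$ of the universal cover $\widetilde F\subset\mathbb H^2$, covering $C=\mathbb R/\mathbb Z$. Let $b$ be the deck transformation acting on $L$ by $x\mapsto x+1$. Let $\tilde\alpha$ be the lift of $\alpha$ that starts in $(0,1)\subset L$. By (A), it ends on a boundary line $L_\alpha\neq L$, and this line is unchanged by isotopies avoiding $p$. Define $t(\alpha)\in L$ to be the foot of the common perpendicular of $L$ and $L_\alpha$.

The boundary lines other than $L$ are linearly ordered by their positions along the circle at infinity, from the negative end of $L$ to the positive end. The feet of their common perpendiculars with $L$ occur in the same order.

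If $\alpha$ and $\beta$ are disjoint, then so are $\tilde\alpha$ and $b\tilde\beta$, which start in $(0,1)$ and $(1,2)$ respectively. Hence $L_\alpha$ precedes or equals $bL_\beta$, so $t(\alpha)\le t(\beta)+1$. By symmetry $|t(\alpha)-t(\beta)|\le1$. It follows that $\lfloor t\rfloor$ is 1-Lipschitz.

The lift of the isotopy defining $\tau$ carries $b\tilde\alpha$ to the lift of $\tau\alpha$ starting in $(0,1)$. So $t(\tau\alpha)=t(\alpha)+1$. Also $t(\alpha_k)\in(0,1)$, because $\alpha_k$ is an orthogeodesic. Thus $\lfloor t(\alpha_{k,l})\rfloor=l$, and
$$|l-l'|\le d_{\mathcal A}(\alpha_{k,l},\alpha_{k',l'}).\qquad ∎$$

## 4. Proof of Theorem 1

Take $(F,p)$ and the arcs $\alpha_{k,l}$ from Proposition 3, and put $D_{k,l}=D_{\alpha_{k,l}}$. Proposition 2 gives the stated inequalities. Hence the maps
$$(x,y)\mapsto D_{\lfloor x\rfloor,\lfloor y\rfloor},\qquad (x,y)\mapsto S_{\lfloor x\rfloor,\lfloor y\rfloor}$$
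are quasi-isometric embeddings of $\mathbb R^2$ into $\mathcal D$ and $\mathcal S$. A hyperbolic graph admits no such embedding. ∎

**Remark.** The construction gives infinitely many different planes. For $j\in\mathbb Z$, use the identification $(m,n)\mapsto m+n(\varphi+j)$ in Lemma 4. As $k\to\pm\infty$, the ratios $m/n$ for the resulting arcs tend to $-\bar\varphi-j$ and $-\varphi-j$. For $i\ne j$, these limits differ from $-\bar\varphi-i$ and $-\varphi-i$. So the $i$-th slope coordinate is bounded on the $j$-th plane and unbounded on the $i$-th. The planes are therefore pairwise at infinite Hausdorff distance.

## References

[BBW] M. Bestvina, M. R. Bridson and R. D. Wade, *On the geometry of the free factor graph for* $\mathrm{Aut}(F_N)$, arXiv:2312.03535.

[BF] M. Bestvina and M. Feighn, *Hyperbolicity of the complex of free factors*, Adv. Math. 256 (2014), 104–155.

[BI] B. H. Bowditch and F. Iezzi, *Projections of the sphere graph to the arc graph of a surface*, arXiv:1512.04420.

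[Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.

[Ep] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[H16] U. Hamenstädt, *Hyperbolic relatively hyperbolic graphs and disk graphs*, Groups Geom. Dyn. 10 (2016), 365–405.

[H21] U. Hamenstädt, *Spotted disk and sphere graphs I*, New York J. Math. 27 (2021), 881–902; arXiv:2106.05663.

[HH] U. Hamenstädt and S. Hensel, *Spheres and projections for* $\mathrm{Out}(F_n)$, J. Topol. 8 (2015), 65–92.

[HM] M. Handel and L. Mosher, *Relative free splitting and free factor complexes: An overview*, arXiv:2607.19249.

[MM] H. Masur and Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000), 902–974.

[MS] H. Masur and S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013), 1–62.
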